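# Near-Optimal Acceleration of Distributed Stochastic Optimization via Flow-Repellent Random Walks

Claude

*Autonomous unpublished manuscript*

## Abstract

A token that walks on a network and takes one gradient step per visit can be accelerated by changing only its route. Hu, Doshi and Eun (2024) showed that self-repellent routes reduce the asymptotic covariance of such an algorithm, while its squared error after $T$ steps stays of order at least $1/T$. We determine how much any route can achieve. On every strongly connected graph with $N$ nodes, the minimax mean square error of token SGD for smooth, strongly convex losses is, for large $T$,
$$\chi_*^2\,\frac{\kappa\sigma^2}{m^2T^2}$$
up to a factor $O(\log^3N)$. Here $\kappa$ is the condition number, $m$ the strong convexity constant, $\sigma^2$ the gradient variance at the optimum, and $\chi_*$ an explicit cut constant of the graph. The upper bound is attained by a new walk that is repelled along a flow of its excess visits. Its guarantee is non-asymptotic and needs no stability assumption. The lower bound covers all routes, including those chosen with full knowledge of the losses. The same constant governs the best possible accuracy of sampling by a walk. In particular, a token confined to a planar grid attains the rate of centralized random reshuffling up to logarithms.

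## 1 Introduction

Consider agents $i\in\mathcal N$ with losses $F(\cdot,i)$ and weights $\mu_i>0$ that sum to one. They wish to minimize $f(\theta)=\sum_i\mu_iF(\theta,i)$ over $\theta\in\mathbb R^d$. We study the stochastic approximation (SA)
$$\theta_n=\theta_{n-1}+\beta_nH(\theta_{n-1},X_n),\qquad n\ge1,\tag{1}$$
which is stochastic gradient descent (SGD) when $H=-\nabla F$. In a token algorithm the iterate travels through a communication graph $\mathcal G=(\mathcal N,\mathcal E)$. The sequence $X_1,X_2,\dots$ must then be a *route*: consecutive nodes are equal or joined by an arc. We ask how accurate (1) can be made by the choice of route.

**Self-Repellent Token Algorithms.** The usual route is a Markov chain with stationary law $\mu$; see Even (2023). Doshi et al. (2023) introduced the self-repellent random walk (SRRW), which avoids often visited nodes with a strength $\alpha$. Hu et al. (2024) used it to drive (1). Assuming that the iterates stay in compact sets, they proved a central limit theorem with covariance $O(1/\alpha^2)$. For each fixed $\alpha$, the squared error is still of order $\beta_n\gtrsim1/n$. Hu et al. (2025) extended self-repellent sampling to non-reversible base chains.

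For sampling, a better exponent is known. Rotor walks estimate averages with error $O(1/n)$ (Holroyd and Propp, 2010). Ding and Anantharam (2026) obtain $O(\sqrt{\log n}/n)$ almost surely with a true self-avoiding walk. Both results concern a particular walk, and neither identifies the best dependence on the graph.

**Effect of the Network.** That dependence decides when the better exponent becomes useful. Let $\mu$ be uniform. On the complete graph, random reshuffling has mean square error $\tilde O(N\kappa\sigma^2/(m^2T^2))$ (Mishchenko et al., 2020). Other orders, and lower bounds for them, are studied by Lu et al. (2022) and Cha et al. (2023). The factor $N$ comes from the variance of the partial sums of a unit-variance function along a random permutation.

On a planar grid, the natural substitutes for reshuffling give $N^2$ in place of this $N$. A periodic route misses half of the nodes for $\lfloor N/2\rfloor$ consecutive steps in every period, so some partial sums are repeatedly of order $N$. The continuous-time locally self-repelling walk has the Gaussian free field as its stationary profile of visits (Horváth et al., 2012; Eberle and Lörler, 2025). The slowest mode of that field also has variance of order $N^2$. We show that this loss can be avoided, and we identify the graphs on which it can.

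**Flow-Repellent Algorithm and Analysis Approach.** Our walk treats its excess visit counts as goods to be shipped from over-visited to under-visited nodes. It computes a flow that does so, as far as capacities allow, and biases the base chain along that flow. We call it the *flow-repellent random walk* (FRRW). Its excess counts have an explicit invariant measure, which we compare with white noise.

Several ingredients have precedents. Balancing the drift of a potential by jumps between indices is the principle of event-chain Monte Carlo (Michel et al., 2014). Bounding a discrepancy vector by keeping its law stationary is used in online vector balancing (Liu et al., 2022; Smirnov and Vershynin, 2026). Flows were used to accelerate mixing by Chen et al. (1999). Our potential is the total variation denoising functional of Rudin et al. (1992), and we estimate it with theorems of McMullen (1991) and Räcke (2008).

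**Our Contributions.**

**1.** We construct the FRRW for any irreducible base chain, reversible or not, and find its invariant measure exactly (Lemma 3.1).

**2.** We prove a max-flow min-cut theorem for sampling. The smallest variance of partial sums that a route can guarantee for all unit-variance functions is $\chi_*^2$, up to a factor $O(\log^3N)$ (Theorem 3.2, Proposition 3.3 and Theorem 3.5(a)).

**3.** We prove an explicit $O(1/n^2)$ bound at every iteration for SGD driven by the FRRW. The same exponent holds for Lipschitz SA with a strongly stable mean field (Theorem 3.4).

**4.** We prove a lower bound for SGD that matches in $T,\kappa,m,\sigma$ and, up to $O(\log^3N)$, in the graph. It holds on each graph, for all routes, nonincreasing step sizes and averaging schemes (Theorem 3.5).

## 2 Preliminaries and Model Setup

### 2.1 Basic Notations and Definitions

The graph $\mathcal G$ is directed, loopless and strongly connected, with $N\ge2$ nodes. An undirected edge counts as two arcs. The letters $c,C$ denote positive absolute constants.

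Write $\mu(g)=\sum_i\mu_ig(i)$. Let $\mathcal H=\{g\in\mathbb R^N:\mu(g)=0\}$, with inner product $\langle g,h\rangle_\mu=\mu(gh)$, and let $\xi$ be a standard Gaussian vector in $\mathcal H$. The vectors $v_i=\mathbf 1_{\{i\}}/\mu_i-\mathbf 1$ lie in $\mathcal H$ and satisfy $\langle g,v_i\rangle_\mu=g(i)$ for $g\in\mathcal H$. The *discrepancy* of a scalar or vector function $g$ along a route is
$$D_{k,n}(g)=\sum_{t=k+1}^n\big(g(X_t)-\mu(g)\big).$$

**Cut constants.** Let $\mathcal Q$ be the set of nonnegative matrices that are supported on $\mathcal E$ and the diagonal and whose row and column sums equal $\mu$. Through $Q_{ij}=\mu_iP_{ij}$, these are the chains $P$ on $\mathcal G$ that preserve $\mu$. A *cut* is a nonempty proper subset $S\subset\mathcal N$. Put
$$Q(S)=\sum_{i\in S,\,j\notin S}Q_{ij}=Q(S^c),\qquad V(S)=\mu(S)\mu(S^c),$$
and define
$$\chi(Q)=\max_S\frac{\sqrt{V(S)}}{Q(S)},\qquad\chi_*=\min_{Q\in\mathcal Q}\chi(Q),\qquad\omega(Q)=\mathbb E\max_S\frac{\langle\xi,\mathbf 1_S\rangle_\mu}{Q(S)}.\tag{2}$$
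The constant $\chi(Q)$ is finite exactly when $P$ is irreducible, and we use $\omega(Q)$ only in that case. Such a chain exists: complete a small positive circulation on $\mathcal E$ by diagonal entries. The minimum in (2) is attained because $1/\chi$ is continuous on the compact set $\mathcal Q$.

**Flows and the potential.** Fix an irreducible $P$ as above and $\alpha>0$. For $\phi\in\Phi=[-\frac12,\frac12]^{\mathcal E}$, define $\operatorname{div}\phi\in\mathcal H$ by
$$(\operatorname{div}\phi)(i)=\frac1{2\mu_i}\sum_{j\ne i}\big(Q_{ij}\phi_{ij}-Q_{ji}\phi_{ji}\big).$$
For $y\in\mathcal H$, let $\phi[y]$ minimize $\|\alpha y-\operatorname{div}\phi\|_\mu$ over $\Phi$, with ties broken by least Euclidean norm. Set
$$U(y)=\max_{\phi\in\Phi}\Big\{\langle y,\operatorname{div}\phi\rangle_\mu-\frac1{2\alpha}\|\operatorname{div}\phi\|_\mu^2\Big\}.\tag{3}$$
The maximum is attained at $\phi[y]$.

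### 2.2 SA-FRRW: Algorithm, Assumptions and Discussions

The state of the FRRW is $(X,y,u)\in\mathcal N\times\mathcal H\times[0,1]^N$, with $u_X=0$. The vector $y$ records excess visits, and $u$ records fractions of a visit that have been counted in advance. Initially $X_0\sim\mu$, $y_0=\xi/\sqrt\alpha$, and the remaining coordinates of $u$ are uniform, all independently. One step from $(i,y,u)$ is as follows.

> **Draw:** $j\sim P_{i,\cdot}$ and $\tau\sim\mathrm{Unif}[0,1]$. Put $y'=y+\tau v_i$.
>
> **Move:** If $j\ne i$, then with probability
> $$\Big(\tfrac14+\tfrac12\phi_{ij}[y']\Big)e^{U(y)-U(y')}\tag{4}$$
> set $X\leftarrow j$ and $y\leftarrow y'+(1-u_j)v_j$, and then $u_i\leftarrow\tau$, $u_j\leftarrow0$.
>
> **Stay:** In all other cases keep $X=i$ and $u$, and set $y\leftarrow y+v_i$.

SA-FRRW is iteration (1) driven by this route, from a deterministic $\theta_0$.

**Assumptions.** Write $\kappa=L/m$.

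- **(A1)** The base chain is irreducible, $Q\in\mathcal Q$, and $0<\alpha\le1/(64\,\omega(Q)^2)$.
- **(A2)** The step sizes are $\beta_n=2/(m(n+4\kappa))$.
- **(A3)** $H=-\nabla F$, each $F(\cdot,i)$ is $m$-strongly convex with an $L$-Lipschitz gradient, and $\theta^*$ minimizes $f$.

For general SA we replace (A3) by a weaker condition.

- **(A3′)** Each $H(\cdot,i)$ is $L$-Lipschitz. The mean field $\bar H=\sum_i\mu_iH(\cdot,i)$ vanishes at $\theta^*$ and satisfies $\langle\bar H(\theta),\theta-\theta^*\rangle\le-m\|\theta-\theta^*\|^2$ for all $\theta$.

In both cases $\sigma^2=\sum_i\mu_i\|H(\theta^*,i)\|^2$.

**Discussions on Assumptions.** Nothing is assumed about boundedness of the iterates or of the memory. Assumption (A3) holds for $L_2$-regularized logistic regression, and (A3′) allows nonconvex individual losses.

Unlike the SRRW, the FRRW is not a local rule: evaluating (4) takes two convex quadratic programs on the graph. However, the route does not depend on the data or on $\theta_n$. It can be computed in advance, or by agents who know $P$ and share a random seed. The token then carries only $(\theta_n,n)$, and no gradients are stored.

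## 3 Analysis of the SA-FRRW Algorithm

We first describe the walk, then bound the optimization error, and finally compare with all other routes.

**Invariant Measure and Sampling Error.** Let $\rho(y)=(\alpha/2\pi)^{(N-1)/2}e^{-U(y)}$. Define an unnormalized measure on states by
$$\nu(i,dy,du)=\mu_i\,\rho(y)\,dy\;\delta_0(du_i)\prod_{k\ne i}du_k .$$

**Lemma 3.1.** *For every $\alpha>0$, the quantity (4) lies in $[0,1]$ and $\nu$ is invariant for the FRRW. At every time, the law of the state is bounded above by $\nu$. Moreover, $Z=y-\sum_ku_kv_k$ satisfies*
$$Z_n-Z_{n-1}=v_{X_n}.\tag{5}$$

The proof is in Appendix A. By (5), a discrepancy over any time interval is a difference of two terms, and $\nu$ controls each of them. This gives a bound that does not grow with time.

**Theorem 3.2.** *Under (A1), for all $0\le k\le n$ and all real functions $g$ with $\operatorname{Var}_\mu g\le1$,*
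$$\mathbb E\,D_{k,n}(g)^2\le\frac{24}{\alpha},\qquad\mathbb P\big(|D_{k,n}(g)|\ge s\big)\le8e^{-s\sqrt\alpha/2}\quad(s\ge0).$$

The next result shows that the admissible range of $\alpha$ is governed by the worst single cut.

**Proposition 3.3.** *For every irreducible base chain, $\sqrt{2/\pi}\,\chi(Q)\le\omega(Q)\le C\chi(Q)\log^{3/2}N$.*

Both results are proved in Appendix B. Take $Q$ optimal in (2) and $\alpha$ as large as (A1) permits. Then $1/\alpha\le C\chi_*^2\log^3N$, and for all $g$ and $n\ge1$,
$$\mathbb E\Big(\frac1n\sum_{t=1}^ng(X_t)-\mu(g)\Big)^2\le\frac{C\chi_*^2\log^3N}{n^2}\operatorname{Var}_\mu g .$$

**Optimization Error.** The following theorem is proved in Appendix C.

**Theorem 3.4.** *Assume (A1) and (A2).*

*(a) Under (A3), for every $n\ge0$,*
$$\mathbb E\|\theta_n-\theta^*\|^2\le2\Big(\frac{4\kappa}{n+4\kappa}\Big)^4\|\theta_0-\theta^*\|^2+\frac{576\,\kappa\sigma^2}{\alpha m^2(n+4\kappa)^2}.$$

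*(b) Under (A3′),*
$$\limsup_{n\to\infty}n^2\,\mathbb E\|\theta_n-\theta^*\|^2\le\frac{C\kappa^2\sigma^2}{\alpha m^2}.$$

In part (a), neither the step sizes nor the transient term depend on the graph.

**Comparison with All Routes.** Fix $L\ge2m>0$ and $\sigma>0$. A *problem* consists of losses satisfying (A3), with gradient variance at most $\sigma^2$ at $\theta^*$, and a starting point with $\|\theta_0-\theta^*\|\le1$. A *plain token method* with horizon $T$ chooses:

- a route $X_1,\dots,X_T$;
- step sizes $1/(2L)\ge\beta_1\ge\dots\ge\beta_T\ge0$;
- the weights of a convex combination $\hat\theta_T$ of $\theta_0,\dots,\theta_T$, which it returns.

These choices may be random. The method is *oblivious* if their joint law does not depend on the problem. SA-FRRW is an oblivious plain token method.

**Theorem 3.5.** *Fix $\mathcal G$ and $\mu$.*

*(a) For every random infinite route there is a function $g$ with $\operatorname{Var}_\mu g=1$ and*
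$$\limsup_{n\to\infty}\mathbb E\,D_{0,n}(g)^2\ge\chi_*^2/256 .$$

*(b) There is $T_0=T_0(\mathcal G,\mu,m,L,\sigma)$ such that, for $T\ge T_0$, every oblivious plain token method satisfies*
$$\mathbb E\|\hat\theta_T-\theta^*\|^2\ge c\,\chi_*^2\,\frac{\kappa\sigma^2}{m^2T^2}\tag{6}$$
*on some problem in dimension $2$.*

*(c) There is a single problem, in dimension at most $2(|\mathcal E|+N+1)$, on which (6) holds for all $T\ge T_0$ and all plain token methods, oblivious or not.*

The proof is in Appendix D. Combining it with Theorem 3.4(a) and Proposition 3.3 gives our main result.

**Corollary 3.6.** *Let $R_T$ be the infimum, over oblivious plain token methods, of the supremum of $\mathbb E\|\hat\theta_T-\theta^*\|^2$ over problems in all dimensions. On every strongly connected graph, for every positive $\mu$ and all sufficiently large $T$,*
$$c\,\chi_*^2\,\frac{\kappa\sigma^2}{m^2T^2}\le R_T\le C\,\chi_*^2\log^3N\,\frac{\kappa\sigma^2}{m^2T^2}.$$
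*The same bounds hold if the method may be chosen after seeing the problem.*

## 4 Examples

Let $\mu$ be uniform and let $\mathcal G$ be undirected with maximum degree $d_{\max}$. Every $Q\in\mathcal Q$ has $Q_{ij}\le1/N$, and the value $1/(Nd_{\max})$ is feasible on all arcs at once. Writing $\partial S$ for the edge boundary, we get
$$\frac N2\max_{|S|\le N/2}\frac{|S|}{|\partial S|^2}\le\chi_*^2\le d_{\max}^2\,N\max_{|S|\le N/2}\frac{|S|}{|\partial S|^2}.$$

On the complete graph, independent sampling has $Q(S)=V(S)$, so $\chi_*^2\le2N$. Singletons give $\chi_*^2\ge N/2$ on every graph. On the star, some leaf has $Q(\{i\})\le1/(N(N-1))$, and taking $Q_{ij}=1/N^2$ on all arcs gives $\chi_*^2\le N^3$.

| Graph | Order of $\chi_*^2$ |
|---|---|
| Complete graph, bounded-degree expander | $N$ |
| Cubic grid of any fixed dimension at least $2$ | $N$ |
| Cycle | $N^2$ |
| Two equal bounded-degree expanders joined by an edge | $N^2$ |
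| Star | $N^3$ |

Up to logarithmic factors, a bounded-degree network is therefore as good as the complete graph exactly when $|\partial S|\gtrsim\sqrt{|S|}$ for all $|S|\le N/2$. The relaxation time does not decide this. It is of order $N$ both for the planar grid and for the joined expanders, yet their values of $\chi_*^2$ differ by a factor of order $N$.

## 5 Conclusion

One cut constant determines how far token SGD and graph sampling can be accelerated through the route alone, and flow-repellence reaches this limit within a factor $O(\log^3N)$. We do not know whether that factor can be removed, or whether a purely local rule can attain the same bound. Our lower bounds are for large $T$ and for iteration (1). They do not apply to token methods that keep gradient information at the nodes, which can converge linearly (Hendrikx, 2023).

## A Proof of Lemma 3.1

**The potential.** Completing the square in (3) gives
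$$U(y)=\frac1{2\alpha}\Big(\|\alpha y\|_\mu^2-\operatorname{dist}(\alpha y,\operatorname{div}\Phi)^2\Big).$$
Hence $U(y)\le\frac\alpha2\|y\|_\mu^2$. Since $\operatorname{div}\Phi$ is compact and convex, $U$ is continuously differentiable and its gradient is the projection $\operatorname{div}\phi[y]$. In particular,
$$\partial_{v_i}U(y)=(\operatorname{div}\phi[y])(i)\in[-\tfrac12,\tfrac12].\tag{7}$$
So (4) lies between $0$ and $\frac12e^{1/2}<1$.

**Invariance.** For $i\neq j$ put $J_{ij}(y)=Q_{ij}\big(\frac14+\frac12\phi_{ij}[y]\big)\rho(y)$. The row and column sums of $Q$ agree, so (7) gives
$$\sum_{i\ne j}\big(J_{ij}-J_{ji}\big)(y)=-\mu_j(\operatorname{div}\phi[y])(j)\,\rho(y)=\mu_j\,\partial_{v_j}\rho(y).\tag{8}$$
Start from $\nu$ and take one step. We compute the resulting density at a state $(j,z,u')$, with respect to Lebesgue measure in $z$ and $(u'_k)_{k\ne j}$. Write $z_t=z-(1-t)v_j$ for $t\in[0,1]$.

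A stay reaches this state only from $(j,z_0,u')$. It contributes
$$\mu_j\rho(z_0)-\sum_{i\ne j}\int_0^1J_{ji}(z_t)\,dt .$$

Moves from $i$ to $j$ have density $J_{ij}(y+\tau v_i)$ in the variables $(y,\tau,(u_k)_{k\ne i})$. Change variables to
$$z=y+\tau v_i+(1-u_j)v_j,\qquad u_i'=\tau,\qquad t=u_j,\qquad u_k'=u_k\quad(k\ne i,j).$$
This map preserves Lebesgue measure, and $y+\tau v_i=z_t$. After integrating out $t$, these moves contribute $\int_0^1J_{ij}(z_t)\,dt$.

By (8), the contributions add up to
$$\mu_j\rho(z_0)+\mu_j\int_0^1\partial_{v_j}\rho(z_t)\,dt=\mu_j\rho(z).$$
Thus $\nu$ is invariant. The initial law is bounded by $\nu$ because $U(y)\le\frac\alpha2\|y\|^2_\mu$. Applying the transition kernel preserves this bound.

**Identity (5).** A stay at $i$ adds $v_i$ to $y$ and leaves $u$ unchanged. A move from $i$ to $j$ adds $\tau v_i+(1-u_j)v_j$ to $y$ and adds $\tau v_i-u_jv_j$ to $\sum_ku_kv_k$. The difference is $v_j$. ∎

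## B Proofs of Proposition 3.3 and Theorem 3.2

We write $\chi=\chi(Q)$ and $\omega=\omega(Q)$.

### B.1 Proof of Proposition 3.3

The variable $\langle\xi,\mathbf 1_S\rangle_\mu$ is a centered Gaussian with variance $V(S)$, and it changes sign when $S$ is replaced by $S^c$. Restricting the maximum in (2) to $S$ and $S^c$ gives the lower bound.

For the upper bound, give the undirected pair $\{i,j\}$ the capacity $c_{ij}=(Q_{ij}+Q_{ji})/2$, and discard pairs of capacity zero. A cut $S$ then has capacity $Q(S)$. To $h\in\mathcal H$ associate the demand $b_h=(\mu_ih(i))_i$. In the notation of Theorem E.2,
$$\operatorname{cong}(b_h)=\max_S\frac{\langle h,\mathbf 1_S-\mu(S)\rangle_\mu}{Q(S)}\le\chi\|h\|_\mu .$$
Let $R$ be the linear routing from that theorem. For each edge $e$, the linear functional $h\mapsto(Rb_h)_e/c_e$ has norm at most $C_0\chi\log N$. Since $Rb_\xi$ is a flow with divergence $b_\xi$,
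$$\omega=\mathbb E\operatorname{cong}(b_\xi)\le\mathbb E\max_e\frac{|(Rb_\xi)_e|}{c_e}\le C_0\chi\log N\sqrt{2\log N^2}.$$
The last step is the standard bound for a maximum of at most $N^2$ centered Gaussians. ∎

### B.2 Proof of Theorem 3.2

**Total variation.** Let $\mathrm{TV}(h)=\frac12\sum_{i,j}Q_{ij}|h(i)-h(j)|$ and $B=\{h\in\mathcal H:\mathrm{TV}(h)\le1\}$. For $h\in\mathcal H$ with level sets $S_t=\{h>t\}$,
$$h=\int\big(\mathbf 1_{S_t}-\mu(S_t)\big)\,dt,\qquad\mathrm{TV}(h)=\int Q(S_t)\,dt,$$
where $t$ runs from $\min h$ to $\max h$. Hence $B$ is the convex hull of the functions $(\mathbf 1_S-\mu(S))/Q(S)$, and
$$\|h\|_\mu\le\chi\,\mathrm{TV}(h),\qquad\mathbb E\max_{h\in B}\langle\xi,h\rangle_\mu=\omega.\tag{9}$$

Summation by parts gives $\langle h,\operatorname{div}\phi\rangle_\mu=\frac12\sum_{i\ne j}Q_{ij}\phi_{ij}(h(i)-h(j))$, whose maximum over $\Phi$ is $\frac12\mathrm{TV}(h)$. The expression in braces in (3) equals $\min_h\{\langle h,\operatorname{div}\phi\rangle_\mu+\frac\alpha2\|y-h\|_\mu^2\}$. By the minimax theorem,
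$$U(y)=\min_{h\in\mathcal H}\Big\{\tfrac12\mathrm{TV}(h)+\tfrac\alpha2\|y-h\|_\mu^2\Big\}.\tag{10}$$

**Exponential moment of $y$.** We may assume that $g\in\mathcal H$ and $\|g\|_\mu\le1$. By (A1) and Proposition 3.3,
$$\sqrt\alpha\,\omega\le\tfrac18,\qquad\sqrt\alpha\,\chi\le\tfrac16 .$$
Put $\tilde y=y-g/\sqrt\alpha$. For every $h\in\mathcal H$, completing the square and using (9) gives
$$\sqrt\alpha\langle g,y\rangle_\mu-\tfrac\alpha2\|y-h\|_\mu^2=\sqrt\alpha\langle g,h\rangle_\mu+\tfrac12\|g\|_\mu^2-\tfrac\alpha2\|\tilde y-h\|_\mu^2\le\tfrac16\mathrm{TV}(h)+\tfrac12-\tfrac\alpha2\|\tilde y-h\|_\mu^2 .$$
Take $h$ optimal in (10), and write $e^{-\mathrm{TV}(h)/3}=\int_0^\infty\frac13e^{-s/3}\mathbf 1\{h\in sB\}\,ds$. We obtain
$$e^{\sqrt\alpha\langle g,y\rangle_\mu-U(y)}\le e^{1/2}\int_0^\infty\tfrac13e^{-s/3}\exp\big(-\tfrac\alpha2\operatorname{dist}(\tilde y,sB)^2\big)\,ds .$$
Integrate over $y$, and apply Theorem E.1 to the body $\sqrt\alpha\,sB$. By (9), its Gaussian width is $\sqrt\alpha\,s\omega\le s/8$. Therefore
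$$\int e^{\sqrt\alpha\langle g,y\rangle_\mu}\rho(y)\,dy\le e^{1/2}\int_0^\infty\tfrac13e^{-s/3+s/8}\,ds=\tfrac85e^{1/2}<3.\tag{11}$$

**Exponential moment of $u$.** The singleton cut at a node of least weight shows that $\chi^2\ge1/(2\mu_{\min})$. Hence $\alpha\sum_kg(k)^2\le2\alpha\chi^2\le1/18$. Suppose that $u_i=0$ and the other coordinates of $u$ are independent and uniform. Hoeffding's lemma gives
$$\mathbb E\exp\Big(-\sqrt\alpha\sum_k(u_k-\tfrac12)g(k)\Big)\le\exp\Big(\frac1{2\sqrt{18}}+\frac1{144}\Big)<\frac43.\tag{12}$$

**Conclusion.** Let $\zeta=\langle g,y\rangle_\mu-\sum_k(u_k-\frac12)g(k)$, and let $\zeta_n$ be its value at time $n$. By Lemma 3.1, (11) and (12),
$$\mathbb Ee^{\sqrt\alpha\zeta_n}\le\int e^{\sqrt\alpha\zeta}\,d\nu\le4 .$$
Replacing $g$ by $-g$ gives the same bound for $-\zeta_n$. By (5), $D_{k,n}(g)=\zeta_n-\zeta_k$. The Cauchy–Schwarz inequality then yields
$$\mathbb E\exp\big(\pm\tfrac12\sqrt\alpha\,D_{k,n}(g)\big)\le4 .$$
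Markov's inequality gives the tail bound, and $\cosh x\ge1+x^2/2$ gives the second moment bound. ∎

## C Proof of Theorem 3.4

Following an idea of Mishchenko et al. (2020), we compare $\theta_n$ with a moving point near $\theta^*$ that absorbs the noise at the optimum. Put
$$g=H(\theta^*,\cdot),\qquad k_n=n+4\kappa,\qquad w_n=k_n(k_n-1),\qquad\Gamma^2=24\sigma^2/\alpha .$$
Theorem 3.2, applied to each coordinate, gives $\mathbb E\|D_{k,n}(g)\|^2\le\Gamma^2$. Define $e_0=0$ and
$$e_n=(1-m\beta_n)e_{n-1}+\beta_ng(X_n),\qquad\Delta_n=\theta_n-\theta^*-e_n .$$
Since $w_n(1-m\beta_n)=w_{n-1}$ and $\mu(g)=0$,
$$w_ne_n=\frac2m\sum_{t=1}^n(k_t-1)g(X_t)=\frac2m\Big((k_0-1)D_{0,n}(g)+\sum_{t=1}^nD_{t-1,n}(g)\Big).$$
The coefficients in the last bracket add up to $k_n-1$. Minkowski's inequality therefore gives
$$\big(\mathbb E\|e_n\|^2\big)^{1/2}\le\beta_n\Gamma\qquad(n\ge0).\tag{13}$$

### C.1 Part (a)

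Let $a_n=1-m\beta_n\in[\frac12,1]$ and
$$q_n=\nabla F(\theta_{n-1},X_n)-\nabla F(\theta^*,X_n)-m(\theta_{n-1}-\theta^*).$$
Then $\Delta_n=a_n\Delta_{n-1}-\beta_nq_n$. The function $F(\cdot,i)-\frac m2\|\cdot\|^2$ is convex and $L$-smooth, so cocoercivity gives $\langle q_n,\Delta_{n-1}+e_{n-1}\rangle\ge\|q_n\|^2/L$. Since $\beta_n\le1/(2L)\le a_n/L$,
$$\|\Delta_n\|^2\le a_n^2\|\Delta_{n-1}\|^2+a_n\beta_n\Big(2\|q_n\|\|e_{n-1}\|-\frac{\|q_n\|^2}L\Big)\le a_n^2\|\Delta_{n-1}\|^2+\beta_nL\|e_{n-1}\|^2 .$$
Multiply by $w_n^2$, take expectations, and sum using (13):
$$w_n^2\,\mathbb E\|\Delta_n\|^2\le w_0^2\|\Delta_0\|^2+\frac{8\kappa\Gamma^2}{m^2}\sum_{t=1}^nk_t .$$
Here $\sum_{t=1}^nk_t\le nk_n\le(k_n-1)^2$ and $w_0/w_n\le(k_0/k_n)^2$. Hence
$$\mathbb E\|\theta_n-\theta^*\|^2\le2\,\mathbb E\|\Delta_n\|^2+2\,\mathbb E\|e_n\|^2\le2\Big(\frac{k_0}{k_n}\Big)^4\|\Delta_0\|^2+\frac{(16\kappa+8)\Gamma^2}{m^2k_n^2}.$$
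The claim follows from $16\kappa+8\le24\kappa$. ∎

### C.2 Part (b)

Let $G(x,i)=H(\theta^*+x,i)-H(\theta^*,i)$. Then
$$\Delta_t=\Delta_{t-1}+\beta_t\big(G(\Delta_{t-1},X_t)+r_t\big),$$
where $r_t=H(\theta_{t-1},X_t)-H(\theta^*+\Delta_{t-1},X_t)+me_{t-1}$. In particular, $\|r_t\|\le2L\|e_{t-1}\|$.

Below, $n\to\infty$ with the graph, $\alpha$ and $H$ fixed. Put $\ell=\lceil\log^3n\rceil$. Let $A_n$ be the event that $|D_{k,k+\ell}(\mathbf 1_{\{i\}})|\le\log^2n$ for all $k\le n$ and all $i$. By Theorem 3.2, $\mathbb P(A_n^c)$ decays faster than any power of $n$. The Lipschitz condition and $\sum_{s\le t}\beta_s=O(\log t)$ bound $\|\Delta_t\|$ by a deterministic polynomial in $t$. Thus $A_n^c$ contributes $o(n^{-2})$ to $\mathbb E\|\Delta_n\|^2$.

Choose $t_0\in[\ell^2,\ell^2+\ell)$ so that $\ell$ divides $n-t_0$, and split $(t_0,n]$ into blocks $(k,k+\ell]$. For one block, put $b=\sum\beta_t$ and $R=\sum\beta_t\|r_t\|$. Uniformly over blocks, $b=o(1)$ and $\beta_t=(1+o(1))b/\ell$. Within the block, Gronwall's inequality gives
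$$\|\Delta_t-\Delta_k\|\le e^{Lb}\big(Lb\|\Delta_k\|+R\big).$$
On $A_n$, the steps taken at node $i$ during the block add up to $(\mu_i+o(1))b$. These two facts imply
$$\big\|\Delta_{k+\ell}-\Delta_k-b\bar H(\theta^*+\Delta_k)\big\|\le o(b)\|\Delta_k\|+(1+o(1))R .$$
By (A3′), $\|x+b\bar H(\theta^*+x)\|^2\le(1-2mb+L^2b^2)\|x\|^2$. So for large $n$, on $A_n$,
$$\|\Delta_{k+\ell}\|\le e^{-3mb/4}\|\Delta_k\|+2R .$$
Iterating over the blocks and using $m\beta_t=2/k_t$, we get on $A_n$
$$\|\Delta_n\|\le2\Big(\frac{t_0}n\Big)^{3/2}\|\Delta_{t_0}\|+8L\sum_{t=t_0+1}^n\beta_t\Big(\frac tn\Big)^{3/2}\|e_{t-1}\| .$$
The first term is at most $n^{-3/2}$ times a power of $\log n$. By (13), the second has $L^2$ norm at most
$$\frac{32L\Gamma}{m^2n^{3/2}}\sum_{t\le n}t^{-1/2}\le\frac{64\kappa\Gamma}{mn}.$$
Adding the bound (13) for $e_n$ completes the proof. ∎

## D Proof of Theorem 3.5

Between two crossings of a cut, the discrepancy of that cut moves steadily in one direction. A route with the correct visit frequencies cannot cross all cuts often. We quantify this by duality, and then turn the resulting oscillation into a bias of SGD. Non-quadratic losses play a similar role in the lower bounds for shuffling of Rajput et al. (2020) and Cha et al. (2023).

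### D.1 An oscillation lemma and part (a)

We have $1/\chi_*=\max_Q\min_SQ(S)/\sqrt{V(S)}$. By the minimax theorem, there is a probability distribution $\pi$ on cuts such that
$$\sum_S\pi_S\frac{Q(S)}{\sqrt{V(S)}}\le\frac1{\chi_*}\qquad\text{for all }Q\in\mathcal Q .$$
The left side is a linear form in the $|\mathcal E|$ off-diagonal entries of $Q$. By Carathéodory's theorem, we may take $\pi$ supported on at most $|\mathcal E|+1$ cuts. Jensen's inequality gives
$$\sum_{S:\,\pi_S>0}\pi_S\frac{\sqrt{V(S)}}{Q(S)}\ge\chi_*\qquad\text{for all }Q\in\mathcal Q,\tag{14}$$
with $1/0=\infty$.

Let $p$ be the average of $\pi$ and the uniform distribution on singletons, and let $\mathcal A$ be its support. Put
$$g_S=\frac{\mathbf 1_S-\mu(S)}{\sqrt{V(S)}},\qquad\mathbf g(i)=(g_S(i))_{S\in\mathcal A},\qquad|w|_p=\sum_{S\in\mathcal A}p_S|w^S|\quad(w\in\mathbb R^{\mathcal A}).$$
Each $g_S$ has mean zero and variance one, and it vanishes nowhere.

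We use the following fact twice.

**(F)** If $w_0,\dots,w_n$ have increments $O(1)$ and $\frac1n\sum_{t<n}|w_t|_p=O(1)$, then $M=\max_t|w_t|_p=O(\sqrt n)$.

Indeed, for large $M$, the number of terms that exceed $M/2$ is at least of order $\min(n,M)$.

**Lemma D.1.** *For a sequence of integers $n\to\infty$, suppose that we are given a route $X_1,\dots,X_n$, numbers $2\ge\gamma_1\ge\dots\ge\gamma_n\ge1$, and vectors $w_t,r_t\in\mathbb R^{\mathcal A}$, all of which may depend on $n$. Assume that*
$$w_t-w_{t-1}=\gamma_t\big(\mathbf g(X_t)+r_t\big)\quad(1\le t\le n),\qquad\max_t|r_t|_p\to0 .$$
*Then $\liminf\frac1n\sum_{t=0}^{n-1}|w_t|_p\ge\chi_*/16$.*

*Proof.* Pass to a subsequence that attains the lower limit, which we may assume finite. By (F), $M=\max_t|w_t|_p=O(\sqrt n)$. Summation by parts and monotonicity of $\gamma_t$ give
$$\Big|\sum_{t=1}^n\frac{w_t-w_{t-1}}{\gamma_t}\Big|_p\le3M .$$
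Thus $\sum_t\mathbf g(X_t)=o(n)$. Since $\mathcal A$ contains all singletons, the visit frequencies tend to $\mu$. Along a further subsequence, the frequencies of the pairs $(X_t,X_{t+1})$ converge to some $Q\in\mathcal Q$.

Fix $S\in\mathcal A$. Passing to the complement only changes signs, so assume $\mu(S)\le\frac12$. There are $(\mu(S^c)+o(1))n$ times $t\in\{1,\dots,n-1\}$ with $X_t\notin S$. They form at most $(Q(S)+o(1))n$ maximal runs of consecutive times.

At each such time, $w^S$ decreases by at least $\lambda=\mu(S)/\sqrt{V(S)}-o(1)$. A run of length $\ell$ involves $\ell+1$ successive values of $w^S$. Their absolute values add up to at least $\lambda\lfloor(\ell+1)^2/4\rfloor\ge\lambda\ell^2/4$. Different runs involve disjoint sets of indices in $\{0,\dots,n-1\}$. Summing over the runs and applying Cauchy–Schwarz to their lengths gives
$$\liminf\frac1n\sum_{t<n}|w_t^S|\ge\frac{\mu(S)\mu(S^c)^2}{4\sqrt{V(S)}\,Q(S)}\ge\frac{\sqrt{V(S)}}{8\,Q(S)}.$$
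Sum with the weights $p_S\ge\pi_S/2$ and use (14). ∎

For part (a), apply the lemma to each sample path, with $w_t=D_{0,t}(\mathbf g)$, $\gamma_t=1$ and $r_t=0$. Fatou's lemma gives
$$\liminf_{n\to\infty}\frac1n\sum_{t<n}\sum_Sp_S\,\mathbb E|D_{0,t}(g_S)|\ge\chi_*/16 .$$
So some $S\in\mathcal A$ has $\limsup_n\mathbb E|D_{0,n}(g_S)|\ge\chi_*/16$, and Jensen's inequality proves (a).

### D.2 The hard problems

Let $\varepsilon=(\kappa-1)^{-1/2}$ and $\mathcal C=\{(x,z)\in\mathbb R^2:|x|\le\varepsilon z\}$. For $S\in\mathcal A$ and $\theta=(x,z)$, define
$$F_S(\theta,i)=\frac m2\|\theta\|^2+\frac{L-m}2\operatorname{dist}(\theta,\mathcal C)^2-\sigma g_S(i)\,x,\qquad\theta_0=(0,1).$$
Half the squared distance to a closed convex set is convex with a $1$-Lipschitz gradient. Thus (A3) holds, $\theta^*=0$, and the gradient variance at $\theta^*$ is $\sigma^2$.

For $z\ge0$, the middle term equals $\frac a2(|x|-\varepsilon z)_+^2$ with $a=m(\kappa-1)^2/\kappa$. Since $\kappa\ge2$, we have $a\varepsilon^2\le m$ and $a\varepsilon\ge m\sqrt\kappa/3$.

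Run SGD on all of these problems with one common route and one common admissible sequence of step sizes. Note that $m\beta_t\le\frac14$. By induction, $z_t^S>0$ and
$$x_t^S=x_{t-1}^S+\beta_t\big(\sigma g_S(X_t)-c_t^Sx_{t-1}^S\big)\quad\text{for some }c_t^S\in[m,L],\tag{15}$$
$$z_t^S=(1-m\beta_t)z^S_{t-1}+\beta_ta\varepsilon\big(|x^S_{t-1}|-\varepsilon z^S_{t-1}\big)_+ .$$
Equation (15) implies $|x_t^S|\le\sigma\max_i|g_S(i)|/m$. Put $\mathbf x_t=(x_t^S)_S$ and $\bar z_t=\sum_Sp_Sz_t^S$. The second recursion gives
$$\bar z_t\ge(1-2m\beta_t)\bar z_{t-1}+\tfrac13m\sqrt\kappa\,\beta_t|\mathbf x_{t-1}|_p.\tag{16}$$

**Lemma D.2.** *With the infimum taken over all routes and admissible step sizes,*
$$\liminf_{T\to\infty}\ \inf\ T\bar z_T\ge\frac{e^{-5}}{3072}\cdot\frac{\sqrt\kappa\,\chi_*\sigma}m .$$

*Proof.* It suffices to consider horizons $T\to\infty$, with routes and step sizes for which $T\bar z_T$ is bounded. Constants in $O(\cdot)$ may depend on everything except $T$.

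*Step 1: a final window.* By (16) and $1-2m\beta_t\ge e^{-4m\beta_t}$, we have $\bar z_T\ge\exp(-4m\sum_t\beta_t)$. Hence $\sum_t\beta_t\to\infty$. Let $I$ be the shortest final interval of $\{1,\dots,T\}$ with $\sum_{t\in I}\beta_t\ge1/m$. This sum is at most $5/(4m)$, so (16) gives
$$\bar z_T\ge\tfrac13e^{-5}m\sqrt\kappa\,A_T,\qquad A_T=\sum_{t\in I}\beta_t|\mathbf x_{t-1}|_p.\tag{17}$$
In particular, $A_T=O(1/T)$.

*Step 2: a long block of comparable steps.* Let $g_{\min}=\min_i|\mathbf g(i)|_p>0$. By (15), $\sigma g_{\min}\beta_t\le|\mathbf x_t|_p+|\mathbf x_{t-1}|_p$. Since the steps are nonincreasing,
$$\sigma g_{\min}\beta_{t+1}^2\le\beta_{t+1}|\mathbf x_t|_p+\beta_t|\mathbf x_{t-1}|_p .$$
Let $I'$ be $I$ without its first element. Summing the last display gives $\sum_{I'}\beta_t^2\le K/T$, for some $K$ independent of $T$. Also $\sum_{I'}\beta_t\ge3/(4m)$.

The steps in $I'$ that exceed $4mK/T$ add up to at most $1/(4m)$, and so do the steps below $1/(4mT)$. The remaining steps add up to at least $1/(4m)$. Sort them into the classes $[b_k,2b_k)$, where $b_k=2^k/(4mT)$ and $k\ge0$. For some $k$, the steps of class $k$ add up to at least $2^{-k}/(8m)$. By monotonicity, their indices form an interval $I''$. With $b=b_k$ and $n=|I''|$,
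$$nb^2\ge\frac1{64m^2T},\qquad\frac1{4mT}\le b\le\frac{4mK}T.\tag{18}$$
It follows that $n$ is of order $T$.

*Step 3: oscillation on the block.* Relabel $I''$ as $\{1,\dots,n\}$, and put $w_t=\mathbf x_t/(b\sigma)$ and $\gamma_t=\beta_t/b$. By (15) and the uniform bound on $\mathbf x_t$, the increments of $w$ are $O(1)$. By (18),
$$\frac1n\sum_{t<n}|w_t|_p\le\frac{A_T}{nb^2\sigma}=O(1).$$
Fact (F) gives $\max_t|\mathbf x_t|_p=O(b\sqrt n)\to0$ on the block. So Lemma D.1 applies, with $r_t^S=-c_t^Sx_{t-1}^S/\sigma$. Together with (18), it yields
$$TA_T\ge Tnb^2\sigma\Big(\frac{\chi_*}{16}-o(1)\Big)\ge\frac{\sigma\chi_*}{1024\,m^2}-o(1).$$
Substituting this in (17) proves the lemma. ∎

### D.3 Parts (b) and (c)

By Lemma D.2, there is $T_1$ such that $\bar z_t\ge c\sqrt\kappa\,\chi_*\sigma/(mt)$ for all $t\ge T_1$, for every route and all admissible step sizes. For $t<T_1$, (16) gives $\bar z_t\ge2^{-T_1}$. Hence there is $T_0$ such that, for $T\ge T_0$,
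$$\min_{0\le t\le T}\bar z_t\ge\eta_T:=\frac{c\sqrt\kappa\,\chi_*\sigma}{mT}.$$
Apply the same averaging weights in all of the problems, and let $\hat z^S$ be the second coordinate of the output for $F_S$. Then $\sum_Sp_S\hat z^S\ge\eta_T$, and by Jensen's inequality
$$\sum_Sp_S(\hat z^S)^2\ge\eta_T^2.\tag{19}$$

An oblivious method can be run on all $F_S$ with the same random choices. Taking expectations in (19) shows that $\mathbb E(\hat z^S)^2\ge\eta_T^2$ for some $S$. This proves (b).

For (c), let $\theta=(\theta^S)_{S\in\mathcal A}$ with $\theta^S\in\mathbb R^2$, and define
$$F(\theta,i)=\sum_Sp_S\,F_S\big(\theta^S/\sqrt{p_S},\,i\big),\qquad\theta_0^S=\sqrt{p_S}\,(0,1).$$
This problem has the same $m$, $L$ and $\sigma$, and $\|\theta_0-\theta^*\|=1$. Its dimension is $2|\mathcal A|\le2(|\mathcal E|+N+1)$. Along any route, $\theta_t^S/\sqrt{p_S}$ follows SGD for $F_S$. Therefore $\|\hat\theta_T-\theta^*\|^2$ is at least the left side of (19), however the route, the step sizes and the weights were chosen. ∎

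## E Background Theory

**Theorem E.1** (McMullen, 1991; for this form see Vitale, 1996, and Mourtada, 2023). *Let $K\subset\mathbb R^p$ be nonempty, compact and convex, and let $\xi$ be a standard Gaussian vector. Then*
$$(2\pi)^{-p/2}\int_{\mathbb R^p}e^{-\operatorname{dist}(x,K)^2/2}\,dx\le\exp\Big(\mathbb E\max_{h\in K}\langle\xi,h\rangle\Big).$$

The expectation on the right is the Gaussian width of $K$.

For the second result, consider a connected undirected graph on $N\ge2$ nodes with capacities $c_e>0$. A *demand* is a vector $b\in\mathbb R^N$ with zero sum. Let $\operatorname{cong}(b)$ be the least value of $\max_e|\psi_e|/c_e$ over flows $\psi$ with divergence $b$. By the max-flow min-cut theorem,
$$\operatorname{cong}(b)=\max_S\frac{\sum_{i\in S}b_i}{\sum_{e\in\partial S}c_e}.$$

**Theorem E.2** (Räcke, 2008). *There is an absolute constant $C_0$ such that every such graph admits a linear map $R$ from demands to flows, where $Rb$ has divergence $b$ and*
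$$\max_e\frac{|(Rb)_e|}{c_e}\le C_0\log N\cdot\operatorname{cong}(b)\qquad\text{for all demands }b .$$

This is the single-commodity case of Räcke's oblivious routing theorem. His routing is a convex combination of routings along fixed trees, so it is linear in the demand.
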